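\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Nonabelian Hodge correspondence]{The nonabelian Hodge correspondence for Gauduchon metrics}
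\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higgs bundle, Gauduchon metric, Bogomolov inequality, Fujiki class}

\begin{abstract}
Chen and Wentworth proved the nonabelian Hodge correspondence for balanced metrics of Hodge-Riemann type. We show that on a compact K\"ahler manifold, and more generally in Fujiki's class $\Ccal$, it holds for every Gauduchon metric. The result includes semistable Higgs bundles and nef and big polarizations. On an arbitrary compact complex manifold we allow Gauduchon metrics with a $\partial\dbar$-closed Hodge-Riemann form, and prove that the correspondence then holds exactly when the first Betti number is even. Outside class $\Ccal$ it can hold for one metric and fail for another.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n\geq2$. A hermitian metric on $X$ with fundamental form $\omega$ is \emph{Gauduchon} if $\partial\dbar\omega^{n-1}=0$. Every conformal class contains such a metric, and each one defines a notion of slope stability.

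Chen and Wentworth \cite[Thm.\ 5.1]{CW} treat balanced metrics for which
\[
\frac{\omega^{n-1}}{(n-1)!}=\omega_0\wedge\Omega ,
\]
where $\omega_0$ is positive and $\Omega$ is a closed form satisfying the Hodge-Riemann relations at every point. They show that semisimple flat bundles then correspond to $\omega$-polystable Higgs bundles with
\begin{equation}\label{eqn:chern}
\ch_1(\E)\cdot[\omega^{n-1}]=0,\qquad \ch_2(\E)\cdot\Omega=0 .
\end{equation}

In this paper the condition on the metric is removed when $X$ is in Fujiki's class $\Ccal$, that is, bimeromorphic to a compact K\"ahler manifold. It is weakened for all other $X$. We prove the following.
\begin{enumerate}
\item If $X$ is in class $\Ccal$ and $\omega$ is \emph{any} Gauduchon metric, there is a class $\Omega\in H^{2n-4}(X,\R)$ such that flat bundles correspond to $\omega$-semistable Higgs bundles satisfying \eqref{eqn:chern}, and semisimple flat bundles to the polystable ones. The same holds for nef and big polarizations (Theorem \ref{thm:nah}).
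\item The class $\Omega$ gives a Bogomolov-Miyaoka-Yau inequality, and equality forces semistability for a K\"ahler class (Theorem \ref{thm:bmy}).
\item For arbitrary $X$, let $\omega$ be Gauduchon and let $\Omega$ be a Hodge-Riemann form for $\omega$ which is only $\partial\dbar$-closed. Then the polystable correspondence holds if and only if $b_1(X)$ is even (Theorem \ref{thm:nah-hr}). This contains the theorem of Chen and Wentworth.
\end{enumerate}
Item (1) does not extend to the manifolds in item (3), nor to manifolds satisfying the $\partial\dbar$-lemma (Section \ref{sec:examples}). One case remains open. If $n\geq4$ and $X$ is outside class $\Ccal$ but has a metric as in \cite{CW}, we do not know whether the correspondence holds for all other Gauduchon metrics on $X$.

The K\"ahler theory is due to Hitchin, Donaldson, Corlette and Simpson (see \cite{Co,Si}), with the semistable case completed in \cite{NZ}. Biswas and Dumitrescu \cite{BD} have a correspondence in class $\Ccal$, in which polystability is tested after pulling back to a K\"ahler modification. Our task is to deduce this from stability on $X$ itself. Bogomolov's inequality for movable classes is proved on surfaces in \cite{GKP}. Iwai, Jinnouchi and Zhang \cite{IJZ} prove it for the positive products $\langle L^{n-1}\rangle$, $\langle L^{n-2}\rangle$ of a big class on a Moishezon variety. Jinnouchi \cite{Ji} studies the case of equality for nef and big $L$, and shows that equality against $L^{n-2}$ need not give equality against a K\"ahler class. Our class $\Omega$ is chosen to avoid this.

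The closest result to item (3) is that of Pan, Zhang and Zhang \cite{PZZ}. They assume $\partial\dbar\omega^{n-1}=\partial\dbar\omega^{n-2}=0$, and that $\int_X\partial\eta\wedge\omega^{n-1}=0$ for all $\dbar$-closed $(0,1)$-forms $\eta$. The last condition is strictly stronger than evenness of $b_1$. Hodge-Riemann forms that are only $\partial\dbar$-closed were introduced by Ross and Toma \cite{RT}, and used for Bogomolov inequalities in \cite{PRT}.

Here is the idea behind item (1). We approximate $[\omega^{n-1}]$ by powers $A^{n-1}$ of K\"ahler classes on modifications of $X$, following \cite{BDPP,LX,IJZ}. This uses the transcendental Morse inequality, proved by Witt Nystr\"om \cite{WN} for projective manifolds and in a recent preprint of Tosatti \cite{To} in general. For Moishezon $X$ only \cite{WN} is needed. The pullback of an $\omega$-semistable bundle is then nearly $A$-semistable. The new step is a differential inequality for the size of the Harder-Narasimhan type, as $A$ moves along a segment to a fixed K\"ahler class. Its constants do not depend on the modification or on the bundle. It implies that the second Chern number, a polynomial along the segment, is almost nonnegative near the start. We define $\Omega$ by averaging over a short initial interval. If $\ch_2\cdot\Omega=0$, the polynomial vanishes identically, and the same inequality carries semistability to the K\"ahler end.

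\section{Hodge-Riemann forms and nondegenerate classes}\label{sec:classes}

\begin{defi}\label{def:hr}
A Gauduchon metric $\omega$ is \emph{of Hodge-Riemann type} with respect to a real $(n-2,n-2)$-form $\Omega$ if $\partial\dbar\Omega=0$ and, at every point,
\begin{enumerate}
\item $\gamma\wedge\bar\gamma\wedge\Omega<0$ for each nonzero $(1,1)$-form $\gamma$ with $\gamma\wedge\omega^{n-1}=0$;
\item $\sigma\wedge\bar\sigma\wedge\Omega>0$ for each nonzero $(2,0)$-form $\sigma$.
\end{enumerate}
\end{defi}

The metrics of \cite{CW} have this property. So does the Gauduchon metric conformal to a metric $\omega_1$ with $\partial\dbar\omega_1^{n-2}=0$, taking $\Omega=\omega_1^{n-2}$. The number $\ch_2(\E)\cdot\Omega$ is computed from Chern forms and does not depend on the metric on $\E$.

For the rest of this section $X$ is in class $\Ccal$. It satisfies the $\partial\dbar$-lemma, so Bott-Chern classes may be regarded as de Rham classes. A \emph{model} is a bimeromorphic morphism $\pi:Y\to X$ from a compact K\"ahler manifold. We identify classes with their pullbacks to higher models. By Hironaka's theorem, any two models are dominated by a third. Likewise, a saturated subsheaf $\Scal$ of a vector bundle induces a subbundle $\Scal'$ on some higher model, and $c_1(\Scal')-c_1(\Scal)$ is a combination of exceptional divisors.

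We use the following facts about the volume of a real $(1,1)$-class on a compact K\"ahler manifold.

\begin{thm}\label{thm:volume}
\begin{enumerate}
\item {\rm(\cite{Bo})} If $M$ is nef, then $\vol(M)=M^n$. If $M$ is big, then $\vol(M)$ is the supremum of $A^n$ over K\"ahler classes $A$ on modifications with $M-A$ pseudoeffective. If $M$ is not big, then $\vol(M)=0$.
\item {\rm(\cite{WN}, \cite[Thm.\ 1.1]{To})} If $A$ and $N$ are nef, then
\[
\vol(A-N)\geq A^n-nA^{n-1}N .
\]
\end{enumerate}
\end{thm}

Let $\alpha$ be a linear form on $H^{1,1}(X,\R)$. We extend it to models by $\alpha(\xi)=\alpha(\pi_*\xi)$, so that it vanishes on exceptional divisors. Taking $\alpha(c_1)$ as the degree defines $\alpha$-stability.

\begin{defi}
The form $\alpha$ is \emph{nondegenerate} if it is nonnegative on pseudoeffective classes and there is a constant $C$ such that $A^n\leq C\alpha(A)^n$ for every K\"ahler class $A$ on every model.
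\end{defi}

This is essentially the positivity of the volume of movable curve classes studied in \cite{LX}.

\begin{lem}\label{lem:nondeg}
The following forms are nondegenerate:
\begin{enumerate}
\item $\alpha(\xi)=\xi\cdot L^{n-1}$, where $L$ is a nef and big class on a model;
\item $\alpha(\xi)=\int_X\xi\wedge\omega^{n-1}$, where $\omega$ is a Gauduchon metric on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Both are nonnegative on pseudoeffective classes. Let $\beta$ be a K\"ahler form in a class $A$ on a model $\pi:Y\to X$. The positive current $\pi^*\pi_*\beta$ equals $\beta$ off the exceptional divisor, so $\pi^*\pi_*A-A$ is pseudoeffective. In case (1), the Khovanskii-Teissier inequality on a common model gives
\[
\alpha(A)\geq A\cdot L^{n-1}\geq (A^n)^{1/n}(L^n)^{(n-1)/n}.
\]
In case (2), the mass $\int_XT\wedge\omega^{n-1}$ of a closed positive current $T$ bounds the norm of its class. Hence on pseudoeffective classes, and in particular on $\pi_*A$, the form $\alpha$ dominates a positive multiple of a form as in (1).
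\end{proof}

Fix a nondegenerate $\alpha$, a model $f:X'\to X$, and a K\"ahler class $\kappa$ on $X'$. Rescale $\alpha$ so that the best constant $C$ is $1$, and rescale $\kappa$ so that $\alpha(\kappa)=1$. By Theorem \ref{thm:volume}(1), on every model
\begin{equation}\label{eqn:vol}
\vol(M)\leq\alpha(M)^n\qquad\text{whenever }\alpha(M)\geq0 .
\end{equation}

\begin{prop}\label{prop:approx}
There are models $\pi_j:Y_j\to X$ dominating $X'$, K\"ahler classes $A_j$ on $Y_j$, and numbers $\varepsilon_j\to0$, such that $\alpha(A_j)=1$, $A_j^n\to1$, and
\[
|A_j^{n-1}N-\alpha(N)|\leq\varepsilon_j\,\alpha(N)
\]
for every nef class $N$ on every model.
\end{prop}

\begin{proof}
Let $u_j\in(0,1)$ tend to $0$. By our normalization there are K\"ahler classes with $\alpha(A_j)=1$ and $A_j^n>1-u_j^2$. After pulling back, adding a small K\"ahler class and rescaling, we may assume that $Y_j$ dominates $X'$.

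By continuity and homogeneity it suffices to treat $N$ with $\alpha(N)=1$. Write $A=A_j$ and $u=u_j$. On a common model, \eqref{eqn:vol} and Theorem \ref{thm:volume}(2) give
\begin{align*}
A^n+nuA^{n-1}N&\leq(A+uN)^n\leq(1+u)^n,\\
A^n-nuA^{n-1}N&\leq\vol(A-uN)\leq(1-u)^n .
\end{align*}
Since $(1\pm u)^n\leq1\pm nu+(2^n-1)u^2$, we may take $\varepsilon_j=2^nu_j$.
\end{proof}

\section{Bogomolov-Miyaoka-Yau inequality}

A \emph{Higgs bundle} is a holomorphic bundle $\E$ with a holomorphic $\End\E$-valued $1$-form $\theta$ such that $\theta\wedge\theta=0$. We often omit $\theta$ from the notation. Subsheaves of a Higgs bundle are understood to be coherent and $\theta$-invariant.

Keep $X$, $\alpha$, $X'$, $\kappa$ and $A_j$ as above, and let $\tau\in H^{1,1}(X,\R)$. For a torsion-free sheaf $\G$ of rank $s$, on $X$ or on a model, put $\Delta(\G)=2sc_2(\G)-(s-1)c_1(\G)^2$ and
\begin{align*}
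c(\G)&=c_1(\G)-s\tau,\\
q(\G)&=-2\ch_2(\G)+2c_1(\G)\tau-s\tau^2=\frac{\Delta(\G)-c(\G)^2}{s}.
\end{align*}
Both $c$ and $q$ are additive in exact sequences.

\begin{thm}\label{thm:bmy}
There is a class $\Omega\in H^{2n-4}(X,\R)$ with the following property. For every $\alpha$-semistable Higgs bundle $\E$ on $X$ and every $\tau$ with $\alpha(c(\E))=0$,
\[
q(\E)\cdot\Omega\geq0 .
\]
If equality holds, then $f^*\E$ is $\kappa$-semistable and $c(\E)\kappa^{n-1}=q(\E)\kappa^{n-2}=0$.
\end{thm}

The proof starts from the K\"ahler case. An $A$-semistable reflexive Higgs sheaf $\G$ on a compact K\"ahler manifold satisfies $\Delta(\G)A^{n-2}\geq0$ \cite[Thm.\ 1.1]{LZZ}. The same holds for torsion-free sheaves, because passing to the double dual does not increase this number.

Let $r=\rank\E$, and let $A$ be a K\"ahler class on a model $Y$. Denote by $\G_i$ the Harder-Narasimhan quotients of the pullback of $\E$ with respect to $A$, and by $r_i$ their ranks. Set
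\[
\xi_i=\frac{c(\G_i)}{r_i},\qquad \mu_i=\xi_iA^{n-1},\qquad \delta(A)=\Big(\sum_ir_i\mu_i^2\Big)^{1/2}.
\]
Let $P:[0,r]\to\R$ be the concave polygon with $P(0)=0$ and slope $\mu_i$ on an interval of length $r_i$. Then $\delta(A)=\|P'\|_{L^2}$. For every subsheaf $\Scal$ of the pullback,
\begin{equation}\label{eqn:polygon}
c(\Scal)A^{n-1}\leq P(\rank\Scal)\leq\sqrt r\,\delta(A),\qquad |c(\E)A^{n-1}|\leq\sqrt r\,\delta(A).
\end{equation}

The next lemma is the key estimate. Its first inequality is of a familiar kind (cf.\ \cite{La,ZZ}).

\begin{lem}\label{lem:ode}
Let $A$ be K\"ahler and $B$ nef on $Y$. For $t\in[0,1)$ put
\[
A_t=(1-t)A+tB,\quad V=A_t^n,\quad p=q(\E)A_t^{n-2},\quad \delta=\delta(A_t).
\]
Then $p\geq-\delta^2/V$. The function $\delta$ is locally Lipschitz in $t$, and almost everywhere
\[
|\delta'|\leq(n-1)\frac{(A+B)A_t^{n-1}}{V}\Big(2\delta+\sqrt{V|p|}\Big).
\]
\end{lem}

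\begin{proof}
Consider all filtrations $0=\E_0\subset\dots\subset\E_m$ of the pullback of $\E$ by saturated subsheaves, with weights $w_1\geq\dots\geq w_m$ such that $\sum w_i^2\rank(\E_i/\E_{i-1})\leq1$. Let $\Sigma\subset H^{1,1}(Y,\R)$ be the set of classes
\[
\eta=\sum_iw_i\,c(\E_i/\E_{i-1})=\sum_{i<m}(w_i-w_{i+1})\,c(\E_i)+w_m\,c(\E).
\]
View the weights as a step function $w$ on $[0,r]$. For any K\"ahler class $H$, \eqref{eqn:polygon} gives $\eta H^{n-1}\leq\int_0^rwP'\leq\delta(H)$. Equality holds for the Harder-Narasimhan filtration with $w_i=\mu_i/\delta(H)$, or with $w_i=0$ if $\delta(H)=0$. Thus
\[
\delta(H)=\max_{\eta\in\Sigma}\ \eta\cdot H^{n-1}
\]
is the value at $H^{n-1}$ of a convex function on $H^{n-1,n-1}(Y,\R)$. By the hard Lefschetz theorem the classes $H^{n-1}$ form an open set. The function is finite on this set, hence locally Lipschitz there.

Fix $t$, and let $\eta=\sum r_iw_i\xi_i$ be the above maximizer for $A_t$. The nonnegative function $s\mapsto\delta(A_s)-\eta A_s^{n-1}$ vanishes at $t$. So if $t>0$ and $\delta$ is differentiable at $t$, then
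\begin{equation}\label{eqn:derivative}
\delta'(t)=(n-1)\,\eta\cdot(B-A)A_t^{n-2}.
\end{equation}

Let $Q(x,y)=xyA_t^{n-2}$, and write $x=Q(x,A_t)A_t/V+x^0$. By the Hodge index theorem, $\|x^0\|^2=-Q(x^0,x^0)$ is a Euclidean norm on $A_t^\perp$. Bogomolov's inequality for the $\G_i$ gives
\[
p=\sum_iq(\G_i)A_t^{n-2}\geq-\sum_ir_iQ(\xi_i,\xi_i)=-\frac{\delta^2}{V}+\sum_ir_i\|\xi_i^0\|^2 .
\]
This proves the first assertion. By Cauchy-Schwarz it also gives $\|\eta^0\|^2\leq\delta^2/V+p$.

If $N$ is nef and $b=Q(N,A_t)$, then $Q(N,N)\geq0$, so $\|N^0\|^2\leq b^2/V$. As $Q(\eta,A_t)=\delta$, we obtain
\[
|Q(\eta,N)|\leq\frac{\delta b}{V}+\|\eta^0\|\,\|N^0\|\leq\frac bV\Big(\delta+\sqrt{\delta^2+Vp}\Big).
\]
Apply this to $N=A$ and $N=B$ in \eqref{eqn:derivative}.
\end{proof}

\begin{lem}\label{lem:small}
If $\E$ is $\alpha$-semistable and $\alpha(c(\E))=0$, then $\delta(A_j)\to0$.
\end{lem}

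\begin{proof}
Let $\Scal\subset\pi_j^*\E$ be saturated of rank $s>0$. It agrees with the subsheaf $\pi_{j*}\Scal\subset\E$ away from the exceptional set. Semistability therefore gives $\alpha(c_1(\Scal))\leq s\,\alpha(\tau)$.

Let $\Scal'$ be the induced subbundle on a higher model. Fix a hermitian metric on $\E$. Curvature decreases in subbundles, so $N=m\kappa-c_1(\Scal')$ has a semipositive representative, for a constant $m>0$ independent of $j$ and $\Scal$. Both $\alpha$ and $A_j^{n-1}$ vanish on $c_1(\Scal')-c_1(\Scal)$. For large $j$, Proposition \ref{prop:approx} applied to $\kappa$ and to $N$ gives
\begin{align*}
c_1(\Scal)A_j^{n-1}&\leq(1+\varepsilon_j)m-(1-\varepsilon_j)\big(m-\alpha(c_1(\Scal))\big)\\
&\leq(1-\varepsilon_j)\,s\,\alpha(\tau)+2m\varepsilon_j .
\end{align*}
The classes $\tau$ and $c(\E)$ are differences of K\"ahler classes on $X'$. Hence $\tau A_j^{n-1}\to\alpha(\tau)$ and $c(\E)A_j^{n-1}\to0$. It follows that the largest $\mu_i$ is at most $o(1)$, while $\sum r_i\mu_i\to0$. So all the $\mu_i$ tend to $0$.
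\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bmy}]
Put $A_{j,t}=(1-t)A_j+t\kappa$. By \eqref{eqn:vol}, we have $A_{j,t}^n\leq1$ and $(A_j+\kappa)^n\leq2^n$. For large $j$ it follows that
\begin{equation}\label{eqn:bounds}
\begin{gathered}
v_0\leq A_{j,t}^n\leq1,\qquad (A_j+\kappa)A_{j,t}^{n-1}\leq2^n,\qquad A_j^k\kappa^{n-k}\leq2^n,
\end{gathered}
\end{equation}
where $v_0>0$ is a lower bound for $\frac12(1-t)^n+t^n\kappa^n$ on $[0,1]$.

The image of $A_j^k\kappa^{n-2-k}$ on $X'$ is the class of a closed positive current, whose mass is bounded by \eqref{eqn:bounds}. After passing to a subsequence, the polynomials $\pi_{j*}(A_{j,t}^{n-2})$ in $t$ therefore converge to a polynomial $\Omega(t)$ with values in $H^{2n-4}(X,\R)$. Note that $\Omega(1)=f_*\kappa^{n-2}$. We will take
\begin{equation}\label{eqn:Omega}
\Omega=\frac1\epsilon\int_0^\epsilon\Omega(t)\,dt
\end{equation}
for an $\epsilon\in(0,1)$ depending only on $n$ and $v_0$.

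Given $\E$ and $\tau$ as in the statement, set
\[
\delta_j(t)=\delta(A_{j,t}),\qquad p_j(t)=q(\E)A_{j,t}^{n-2},\qquad p(t)=q(\E)\cdot\Omega(t).
\]
Then $p_j\to p$ uniformly on $[0,1]$. By Lemma \ref{lem:ode} and \eqref{eqn:bounds}, there is a constant $K=K(n,v_0)$ such that
\[
p_j\geq-K\delta_j^2,\qquad |\delta_j'|\leq K\big(\delta_j+\sqrt{|p_j|}\big).
\]
Gronwall's inequality gives, for $0\leq t<1$,
\begin{equation}\label{eqn:gronwall}
\delta_j(t)\leq e^K\Big(\delta_j(0)+Kt\max_{[0,t]}\sqrt{|p_j|}\Big).
\end{equation}
By Lemma \ref{lem:small}, $\delta_j(0)\to0$. Let $M=\max_{[0,\epsilon]}|p|$ and $K_1=K^3e^{2K}$. In the limit we get
\[
p(t)\geq-K_1\epsilon^2M\qquad\text{for }0\leq t\leq\epsilon .
\]

Now $p$ has degree at most $n-2$. By equivalence of norms and rescaling, there is $a=a(n)>0$ such that $\epsilon^{-1}\int_0^\epsilon|p|\geq aM$. Choose $\epsilon$ with $4K_1\epsilon^2\leq a$. Then
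\[
q(\E)\cdot\Omega=\frac1\epsilon\int_0^\epsilon p\ \geq\ aM-2K_1\epsilon^2M\ \geq\ \frac a2M\ \geq\ 0 .
\]

Suppose that equality holds. Then $M=0$, so the polynomial $p$ is identically zero. In particular $q(\E)\kappa^{n-2}=p(1)=0$. Also \eqref{eqn:gronwall} now shows that $\sup_{t<1}\delta_j(t)\to0$. Let $\Scal\subset f^*\E$ be a subsheaf. The subsheaf it generates on $Y_j$ has the same $\kappa$-degree. Apply \eqref{eqn:polygon} to it with the class $A_{j,t}$, let $t\to1$, and then let $j\to\infty$. This gives $c(\Scal)\kappa^{n-1}\leq0$ and $c(\E)\kappa^{n-1}=0$. Hence $f^*\E$ is $\kappa$-semistable.
\end{proof}

\begin{cor}\label{cor:bmy}
Every $\alpha$-semistable Higgs bundle of rank $r$ satisfies
\[
\big(2rc_2(\E)-(r-1)c_1(\E)^2\big)\cdot\Omega\geq0 .
\]
Moreover, $\tau^2\cdot\Omega<0$ for every nonzero $\tau\in H^{1,1}(X,\R)$ with $\alpha(\tau)=0$.
\end{cor}

\begin{proof}
For the first statement take $\tau=c_1(\E)/r$. For the second take $\E=\Ocal_X$. If $\tau^2\cdot\Omega=0$, then $\tau\kappa^{n-1}=\tau^2\kappa^{n-2}=0$, so $\tau=0$ by the Hodge index theorem.
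\end{proof}

\begin{rmk}
If $\alpha$ comes from a K\"ahler metric $\omega$, we may take $X'=X$ and $A_j=\kappa$ proportional to $[\omega]$. Then $\Omega$ is a positive multiple of $[\omega]^{n-2}$.
\end{rmk}

We now turn to arbitrary $X$. A metric $h$ on a Higgs bundle has a Chern connection $\dbar_E+\partial_E$, with curvature $F_h$, and defines the connection
\begin{equation}\label{eqn:D}
D=\dbar_E+\partial_E+\theta+\theta^* .
\end{equation}
If $D$ is flat, we call $(\E,\theta,h)$ a \emph{harmonic bundle}. The following is the Chern-Weil argument of \cite{CW}, with the exact terms made explicit (cf.\ \cite{RT,PZZ,PRT}).

\begin{prop}\label{prop:hr}
Let $\omega$ be a Gauduchon metric of Hodge-Riemann type with respect to $\Omega$. An $\omega$-polystable Higgs bundle of degree zero satisfies $\ch_2(\E)\cdot\Omega\leq0$. A Higgs bundle underlies a harmonic bundle if and only if it is $\omega$-polystable and satisfies \eqref{eqn:chern}.
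\end{prop}

\begin{proof}
The curvature of $D$ has components $\Phi=F_h+[\theta,\theta^*]=-\Phi^*$, $\Psi=\partial_E\theta$, and $\Psi^*$. Using $\theta\wedge\theta=0$ and $\dbar_E\theta=0$, we have
\begin{align*}
\tr(\Phi\wedge\Phi)&=\tr(F_h\wedge F_h)+2\tr(F_h\wedge[\theta,\theta^*]),\\
\dbar\partial\tr(\theta\wedge\theta^*)&=\tr(F_h\wedge[\theta,\theta^*])+\tr(\Psi\wedge\Psi^*).
\end{align*}
Since $\partial\dbar\Omega=0$, it follows that
\begin{equation}\label{eqn:cw}
-8\pi^2\ch_2(\E)\cdot\Omega=\int_X\big(-\tr(\Phi\wedge\Phi^*)+2\tr(\Psi\wedge\Psi^*)\big)\wedge\Omega .
\end{equation}
By the Kobayashi-Hitchin correspondence for Gauduchon metrics \cite{LT}, $\E$ is polystable of degree zero if and only if $\Phi\wedge\omega^{n-1}=0$ for some $h$. For this $h$, Definition \ref{def:hr} shows that the integrand in \eqref{eqn:cw} is nonnegative, and vanishes exactly where $D$ is flat. Both assertions follow.
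\end{proof}

\section{The Sampson-Siu theorem}

Let $(E,D)$ be a flat bundle. A metric $h$ splits $D$ into a unitary connection $\dbar_E+\partial_E$ and a self-adjoint form $\theta+\theta^*$, with $\theta$ of type $(1,0)$. We call $h$ \emph{$\omega$-harmonic} if $\dbar_E\theta\wedge\omega^{n-1}=0$, and \emph{pluriharmonic} if $\dbar_E\theta=0$ and $\theta\wedge\theta=0$. Flat bundles with a pluriharmonic metric are the same as harmonic bundles.

\begin{thm}\label{thm:ss}
Suppose that either
\begin{enumerate}
\item[(a)] $X$ is in class $\Ccal$, or
\item[(b)] $X$ has a Gauduchon metric of Hodge-Riemann type and $b_1(X)$ is even.
\end{enumerate}
Then a flat bundle on $X$ admits a pluriharmonic metric if and only if it is semisimple. If $X$ has a Gauduchon metric of Hodge-Riemann type and $b_1(X)$ is odd, then some flat line bundle admits no pluriharmonic metric.
\end{thm}

We first record a Bochner identity (cf.\ \cite{JY,PZZ}). Flatness of $D$ gives
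\[
\partial_E\theta=0,\qquad \dbar_E^2=-\theta^*\wedge\theta^*,\qquad \partial_E\dbar_E+\dbar_E\partial_E=-[\theta,\theta^*].
\]
Put $\gamma=\dbar_E\theta$ and $\sigma=\theta\wedge\theta$. Then $\dbar\tr(\theta\wedge\theta^*)=\tr(\gamma\wedge\theta^*)$ and $\partial_E\gamma=\sigma\wedge\theta^*-\theta^*\wedge\sigma$. As $\sigma^*=-\theta^*\wedge\theta^*$, we find
\begin{equation}\label{eqn:bochner}
\partial\dbar\tr(\theta\wedge\theta^*)=\tr(\gamma\wedge\gamma^*)-2\tr(\sigma\wedge\sigma^*).
\end{equation}
Suppose that $\omega$ is of Hodge-Riemann type and $h$ is $\omega$-harmonic. After multiplication by $\Omega$, both terms on the right are nonpositive and the left side has integral zero. Hence \emph{$h$ is pluriharmonic}.

For a Gauduchon metric $\omega$ and a closed real $1$-form $\psi$, define
\[
\ell(\psi)=\int_Xi\dbar\psi^{1,0}\wedge\omega^{n-1}.
\]
This is a real linear form on $H^1(X,\R)$. Recall that the equation $i\Lambda\partial\dbar u=g$ is solvable exactly when $\int_Xg\,\omega^n=0$. So $\ell(\psi)=0$ if and only if $\psi$ can be changed by an exact form to satisfy $\dbar\psi^{1,0}\wedge\omega^{n-1}=0$.

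\begin{lem}\label{lem:parity}
If $X$ is in class $\Ccal$, or if $\omega$ is balanced, then $\ell=0$. If $\omega$ is of Hodge-Riemann type, then $\ell=0$ if and only if $b_1(X)$ is even.
\end{lem}

\begin{proof}
The form $\dbar\psi^{1,0}=d\psi^{1,0}$ is exact. The first statement follows from the $\partial\dbar$-lemma or from Stokes' theorem.

Let $\omega$ be of Hodge-Riemann type. A holomorphic $1$-form $\phi$ satisfies $\dbar\partial(\phi\wedge\bar\phi)=\partial\phi\wedge\overline{\partial\phi}$. Integrating against $\Omega$ shows that $\phi$ is closed. The map $\phi\mapsto[\phi+\bar\phi]$ sends $H^0(X,\Omega^1_X)$ into $\ker\ell$. It is injective because pluriharmonic functions on $X$ are constant.

Conversely, a class in $\ker\ell$ has a representative $\psi$ with $\dbar\psi^{1,0}\wedge\omega^{n-1}=0$. By \eqref{eqn:bochner} for the flat line bundle $d+\psi$, the form $\psi^{1,0}$ is holomorphic. Thus $\ker\ell$ has even dimension. Its codimension is at most one, and the lemma follows.
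\end{proof}

The next lemma adapts \cite[Lemma 1.2]{Si}.

\begin{lem}\label{lem:sections}
Let $\omega$ be Gauduchon and let $(\E,\theta,h)$ be a harmonic bundle.
\begin{enumerate}
\item A global section $s$ satisfies $Ds=0$ if and only if $\dbar_Es=0$ and $\theta s=0$.
\item If $\ell=0$, then $D$ is semisimple.
\end{enumerate}
\end{lem}

\begin{proof}
Direct computation gives
\[
i\Lambda\partial\dbar|s|^2=
\begin{cases}
|\partial_Es|^2+|\theta^*s|^2&\text{if }\dbar_Es=0\text{ and }\theta s=0,\\
2|\theta s|^2+2|\theta^*s|^2&\text{if }Ds=0 .
\end{cases}
\]
The left side has integral zero, which proves (1).

For (2), let $W$ be a $D$-invariant subbundle of rank $k$. Let $s$ be a local parallel frame of the line $\det W$ in the harmonic bundle $\Lambda^kE$. Since $\partial|s|^2=-2\langle\theta s,s\rangle$, the second formula gives
\[
i\Lambda\partial\dbar\log|s|^2=\frac{2|(\theta s)^\perp|^2+2|(\theta^*s)^\perp|^2}{|s|^2},
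\]
where $\perp$ denotes the component orthogonal to $s$. The closed form $d\log|s|^2$ is globally defined, so the left side has integral zero when $\ell=0$. Hence $\theta$ and $\theta^*$ preserve $\det W$, and therefore $W$. The unitary part of $D$ then preserves $W$ as well, so $W^\perp$ is $D$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
In case (a) let $\omega$ be any Gauduchon metric, and in case (b) the given one. Then $\ell=0$ by Lemma \ref{lem:parity}, so harmonic bundles are semisimple by Lemma \ref{lem:sections}.

Conversely, let $(E,D)$ be irreducible. By \cite[Thm.\ 1.1]{PZZ}, an irreducible flat bundle on any compact hermitian manifold has a metric $h$ for which $\Lambda\dbar_E\theta$ is a function times the identity. Replacing $h$ by $e^uh$ changes $\theta$ by $-\frac12\partial u$. Since $\ell(\tr(\theta+\theta^*))=0$, we can choose $u$ so that the new metric $h$ is $\omega$-harmonic. In case (b) it is pluriharmonic by \eqref{eqn:bochner}.

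In case (a), take a model $f:X'\to X$. It induces an isomorphism of fundamental groups, so $f^*E$ is irreducible and has a pluriharmonic metric $h'$ by case (b). Put $k=(h')^{-1}f^*h$. On the dense open set where $f$ is an isomorphism, both metrics are $\omega$-harmonic. There the standard comparison formula (see \cite[\S2]{PZZ}) reads
\[
2i\Lambda\partial\dbar\tr k=|Dk\cdot k^{-1/2}|^2 .
\]
But $\tr k$ is smooth on $X'$, so $\int_{X'}\partial\dbar\tr k\wedge f^*\omega^{n-1}=0$. Hence $Dk=0$, and $k$ is a constant by irreducibility. Thus $h$ is pluriharmonic on a dense set, and so on all of $X$.

Finally, let $\omega$ be of Hodge-Riemann type with $b_1(X)$ odd. Choose $\psi$ with $\ell(\psi)\neq0$. For any metric on the flat line bundle $d+\psi$, the form $\theta+\theta^*$ is cohomologous to $\psi$. Hence $\dbar\theta\neq0$.
\end{proof}

\section{The nonabelian Hodge correspondence}

We can now prove the main result.

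\begin{thm}\label{thm:nah}
Let $X$ be a compact complex manifold in Fujiki's class $\Ccal$. Let $\alpha$ be the degree defined by an arbitrary Gauduchon metric, by a nef and big class, or by any other nondegenerate form. Let $\Omega$ be the class given by Theorem \ref{thm:bmy}. There is an equivalence of categories between
\begin{enumerate}
\item flat bundles on $X$, and
\item $\alpha$-semistable Higgs bundles with $\alpha(\ch_1(\E))=0$ and $\ch_2(\E)\cdot\Omega=0$.
\end{enumerate}
Under it, semisimple flat bundles correspond to $\alpha$-polystable Higgs bundles. The Higgs bundles in {\rm(2)} have vanishing real Chern classes, and the category {\rm(2)} is independent of $\alpha$.
\end{thm}

We use two results on a compact K\"ahler manifold $(X',\kappa)$. Write $\Hcal(X')$ for the category of Higgs bundles that are successive extensions of harmonic bundles. First, $\Hcal(X')$ is equivalent to the category of all flat bundles, compatibly with the correspondence for harmonic bundles \cite[\S3]{Si}. Second, every $\kappa$-semistable Higgs bundle with $\ch_1\kappa^{n-1}=\ch_2\kappa^{n-2}=0$ lies in $\Hcal(X')$ \cite[Thm.\ 1.1]{NZ}.

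\begin{proof}[Proof of Theorem \ref{thm:nah}]
Define $\Hcal(X)$ in the same way. We first show that $f^*:\Hcal(X)\to\Hcal(X')$ is an equivalence (compare \cite{BD}). Pullback is fully faithful on all Higgs bundles, because $f_*\Ocal_{X'}=\Ocal_X$. Since $\pi_1(X')=\pi_1(X)$, Theorem \ref{thm:ss} and Lemma \ref{lem:sections} show that every Higgs bundle on $X'$ underlying a harmonic bundle is the pullback of one on $X$.

Next consider an extension $0\to f^*\E_1\to\mathcal F\to f^*\E_2\to0$ of Higgs bundles. As $R^1f_*\Ocal_{X'}=0$, the sequence $0\to\E_1\to f_*\mathcal F\to\E_2\to0$ is exact. So $f_*\mathcal F$ is locally free and $f^*f_*\mathcal F\cong\mathcal F$. The Higgs field descends by Hartogs' theorem. Induction on the length of the extension proves the claim. Consequently $\Hcal(X)$ is equivalent to the category of flat bundles on $X$, with harmonic bundles corresponding to semisimple ones.

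It remains to identify $\Hcal(X)$ with the category (2). Let $\E$ be a harmonic bundle with irreducible connection, and let $\Scal\subset\E$ be saturated with $0<\rank\Scal<\rank\E$. On some model, $\Scal$ induces a subbundle $\Scal'$ with orthogonal projection $\Pi$. By the Chern-Weil formula, $N=-c_1(\Scal')$ is represented by a positive multiple of the semipositive form
\[
v\longmapsto|\dbar_{\bar v}\Pi|^2+|[\theta(v),\Pi]|^2 .
\]
This form is not identically zero, since otherwise $D\Pi=0$ by Lemma \ref{lem:sections}. Hence $A^{n-1}N>0$ for a K\"ahler class $A$ on that model. By \eqref{eqn:vol},
\[
ntA^{n-1}N\leq(A+tN)^n\leq\big(\alpha(A)+t\alpha(N)\big)^n\qquad\text{for all }t>0,
\]
which forces $\alpha(N)>0$. So $\E$ is $\alpha$-stable. It follows that harmonic bundles are $\alpha$-polystable, and that objects of $\Hcal(X)$ are $\alpha$-semistable. Their real Chern classes vanish, because they admit flat connections.

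Conversely, let $\E$ be as in (2). By Theorem \ref{thm:bmy} with $\tau=0$, the bundle $f^*\E$ is $\kappa$-semistable with $\ch_1\kappa^{n-1}=\ch_2\kappa^{n-2}=0$. Hence $f^*\E\in\Hcal(X')$, and so $\E\in\Hcal(X)$.

Suppose in addition that $\E=\bigoplus\E_i$, with each $\E_i$ stable of degree zero. The numbers $\ch_2(\E_i)\cdot\Omega$ are nonpositive by Theorem \ref{thm:bmy}, and their sum is zero. So each $\E_i$ is in (2), and hence in $\Hcal(X)$. It therefore contains a nonzero harmonic subbundle, which has degree zero and equals $\E_i$ by stability. Thus $\E$ is harmonic.
\end{proof}

In particular, on a manifold in class $\Ccal$, a Higgs bundle with $c_1=c_2=0$ that is polystable for one Gauduchon metric is polystable for all of them, and comes from a semisimple representation of $\pi_1(X)$. This statement does not involve $\Omega$.

\begin{thm}\label{thm:nah-hr}
Let $X$ be a compact complex manifold, and let $\omega$ be a Gauduchon metric of Hodge-Riemann type with respect to $\Omega$. Passing through harmonic bundles gives an equivalence of categories between
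\begin{enumerate}
\item semisimple flat bundles on $X$, and
\item $\omega$-polystable Higgs bundles satisfying \eqref{eqn:chern},
\end{enumerate}
if and only if $b_1(X)$ is even. This holds whenever $\omega$ is balanced.
\end{thm}

\begin{proof}
By Proposition \ref{prop:hr}, the objects of (2) are exactly the Higgs bundles underlying harmonic bundles. If $b_1(X)$ is even, the objects of (1) are exactly the flat bundles underlying harmonic bundles, by Theorem \ref{thm:ss}. The morphisms on the two sides agree, by Lemma \ref{lem:sections}(1) applied to $\Hom(\E_1,\E_2)$. If $b_1(X)$ is odd, Theorem \ref{thm:ss} gives a flat line bundle that is missed. The last statement follows from Lemma \ref{lem:parity}.
\end{proof}

\section{Limits of the correspondence}\label{sec:examples}

The first example shows that outside class $\Ccal$ the correspondence depends on the metric. The manifold is a torus bundle of the kind studied in \cite{FGV}.

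\begin{ex}
Let $e_1,e_2,e_3$ be the Fubini-Study forms of area one on the factors of $(\mathbb P^1)^3$. Put $\zeta_1=2e_1-e_2-e_3$ and $\zeta_2=e_1-e_2$. Let $X$ be the principal $T^2$-bundle with connection forms $\vartheta_k$ satisfying $d\vartheta_k=\zeta_k$. It is simply connected, because the $\zeta_k$ span a primitive sublattice of $H^2$.

Declaring $\phi=\vartheta_1+i\vartheta_2$ to be of type $(1,0)$ makes $X$ a complex fourfold, and
\[
\partial\dbar(\phi\wedge\bar\phi)=\zeta_1^2+\zeta_2^2=-6e_1e_2-4e_1e_3+2e_2e_3 .
\]
Consider the metrics
\[
\omega_1=5e_1+e_2+e_3+i\phi\wedge\bar\phi,\qquad \omega_2=e_1+e_2+e_3+i\phi\wedge\bar\phi .
\]
Since $(5e_1+e_2+e_3)(\zeta_1^2+\zeta_2^2)=0$, we have $\partial\dbar\omega_1^2=0$. Also $\partial\dbar\omega_1^3=0$ for degree reasons. So Theorem \ref{thm:nah-hr} applies to $\omega_1$.

Since $(e_1+e_2+e_3)^2\zeta_k=0$, the metric $\omega_2$ is balanced, and the line bundles $L_k$ pulled back from the base with Chern forms $\zeta_k$ have $\omega_2$-degree zero. Thus
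\[
\E=L_1\oplus L_1^{-1}\oplus L_2\oplus L_2^{-1}
\]
is $\omega_2$-polystable. Its Chern character form is $4+\zeta_1^2+\zeta_2^2$, so all its Chern classes vanish even in Bott-Chern cohomology. However, $L_2$ has nonzero $\omega_1$-degree. So $\E$ is not $\omega_1$-semistable, and is not harmonic. The correspondence holds for $\omega_1$ and fails for $\omega_2$.

Note also that $\dbar\bar\phi=0$ and $\int_X\partial\bar\phi\wedge\omega_1^3\neq0$. Hence $\omega_1$ does not satisfy the hypothesis of \cite{PZZ}. Moreover, $\bar\phi$ defines a nonsplit extension of $\Ocal_X$ by $\Ocal_X$, whereas all flat bundles on $X$ are trivial. So Theorem \ref{thm:nah-hr} has no semistable version.
\end{ex}

\begin{ex}
Class $\Ccal$ cannot be replaced by the $\partial\dbar$-lemma, even for balanced metrics. Conifold transitions produce simply connected threefolds with $b_2=b_4=0$. These satisfy the $\partial\dbar$-lemma \cite{Li}, and carry balanced metrics \cite{FLY} for which the tangent bundle is polystable \cite{CPY}. The tangent bundle has $c_1=c_2=0$. It is not trivial, so it does not come from a flat bundle.
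\end{ex}

\begin{ex}
Nondegeneracy cannot be dropped from Theorem \ref{thm:nah}. Let $X=C_1\times C_2$ be a product of curves, and let $\alpha$ be the degree on a fiber of $X\to C_1$. If $L$ is the pullback of an ample line bundle on $C_1$, then $L\oplus L^{-1}$ is $\alpha$-polystable with $c_1=c_2=0$, but is not harmonic.
\end{ex}

\begin{ex}
The cohomological Hodge-Riemann relation of Corollary \ref{cor:bmy} does not by itself make a class suitable for Theorem \ref{thm:nah}. On the Grassmannian $G(2,4)$ we have $b_2=1$, so every class $\Omega_t=t\sigma_2+\sigma_{1,1}$ with $t>0$ satisfies it. Here $\sigma_2$ and $\sigma_{1,1}$ are the Schubert classes. The tautological subbundle $S$ is stable, with $\Delta(S)=3\sigma_{1,1}-\sigma_2$ and $\Delta(S)\cdot\Omega_t=3-t$. For $t=3$, the polystable bundle $\End S$ satisfies \eqref{eqn:chern} but is not flat. For $t>3$ Bogomolov's inequality fails, which disproves the conjecture in the introduction of \cite{PRT} in the generality stated there.
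\end{ex}

\end{document}
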